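\documentclass[letterpaper,oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Generic backward uniqueness for Navier--Stokes]{Backward uniqueness
of suitable weak solutions to the Navier--Stokes equations with generic
initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a dense $G_\delta$ set of finite-energy initial data on $\R^3$, we prove
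that every suitable Leray--Hopf solution $u$ of the Navier--Stokes equations
is determined on $[0,T]$ by $u(T)$, for every $T>0$, among all suitable weak
solutions. Nothing is assumed about the singularities of either solution.
Along the way we show that two solutions in an exterior domain coincide if
they have the same final velocity and their pressures agree to infinite order
at spatial infinity.
\end{abstract}
\maketitle

\section{Introduction}

Let $u$ and $v$ be finite-energy solutions of the Navier--Stokes equations
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0
\end{equation}
on $\R^3\times[0,T]$, and suppose that $u(T)=v(T)$. The backward uniqueness
problem asks whether $u=v$ at earlier times. For strong solutions the answer
is yes, by the logarithmic convexity method (see Bardos and Tartar \cite{BT}).
Lei, Yang and Yuan \cite{LYY} prove the same for bounded mild solutions, which
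need not decay. These arguments require both solutions to be regular
everywhere, so they cannot cross a singular time. In view of the non-unique
Leray--Hopf solutions of \cite{HWY,HQSZ}, and of the blow-up announced by
Alp\"oge and Buckmaster (see \cite[\S1.4]{LR}), one would like to know whether
the flow can lose information at a singularity.

When the final velocity is zero, singularities can be bypassed. A suitable
weak solution is smooth outside a large ball, and there its vorticity
$\omega$ satisfies
\[
|\partial_t\omega-\Delta\omega|\le M(|\omega|+|\nabla\omega|),
\qquad \omega(T)=0.
\]
The theorem of Escauriaza, Seregin and \v Sver\'ak \cite{ESS1,ESS2} then gives
$\omega=0$ outside the ball, with no boundary condition, and analyticity does
the rest. Wang \cite{W} uses the same strategy to show that a self-shrinker of
the mean curvature flow is determined by its asymptotic cone. For nonzero
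final velocity the strategy breaks down. As stressed in \cite{LYY}, the
equation for $\curl(u-v)$ is nonlocal. In fact the exterior statement is
false, because the interior of the ball can act on the exterior through the
harmonic part of the pressure (see Remark \ref{r:sharp}).

In this paper we prove backward uniqueness for suitable weak solutions with
arbitrary final time and arbitrary singularities, provided that the initial
datum of one of them is generic in the sense of Baire. We do not know whether
the exceptional set of data is empty. (For other generic properties of
Leray--Hopf solutions, see \cite{Li}.)

Section 2 contains the definitions, the standard facts that we use, and the
two main statements, Theorems \ref{t:main} and \ref{t:ext}.

In Section 3 we show that, for a dense set of data, the final velocity records
the far field of the flow (Proposition \ref{p:dense}). We place pairs of very
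weak waves far from the origin. Each pair generates a third wave, whose
amplitude depends on the history of the surrounding strain. A second solution
with a different strain could match this amplitude at time $T$ only by
carrying a very large wave at an earlier time, which is impossible. The
computation uses Kelvin waves \cite{CC} and a normal form in the manner of
\cite{Sh}.

In Section 4 we prove that the algebraic tail of the pressure is the only
obstruction to backward uniqueness in an exterior domain. We use Carleman
inequalities of the kind introduced in \cite{ESS1}, together with a weighted
estimate for the pressure. (Carleman inequalities for the pressure go back to
\cite{FL}, in the context of local unique continuation.) A category argument
then finishes the proof.

\section{Assumptions and main results}

We write $E_R=\{|x|>R\}$ and $A_r=\{r<|x|<2r\}$. The spaces $L^2_\sigma$ and
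$H^s_\sigma$ consist of divergence-free vector fields on $\R^3$.

\begin{defn}[Suitable weak solutions]
A \emph{suitable weak solution} on $[0,T]$ is a weakly continuous map
$u:[0,T]\to L^2_\sigma$ with $\nabla u\in L^2(\R^3\times(0,T))$, which solves
\eqref{NS} with the pressure $p_u=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$
and satisfies
\[
\partial_t|u|^2+2|\nabla u|^2\le\Delta|u|^2-\dv\big((|u|^2+2p_u)u\big)
\]
in distributions on $\R^3\times(0,T)$. It is a \emph{suitable Leray--Hopf
solution with datum $u_0$} if moreover $u(0)=u_0$ and
$\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\le\|u_0\|_2^2$ for all $t$.
\end{defn}

\begin{defn}[Regular functions]
A measurable function on $E_R\times[t_0,T]$ is \emph{regular} if it is smooth
in $x$, and it and each of its spatial derivatives are bounded. A
\emph{regular solution} of \eqref{NS} is one whose velocity and pressure are
regular. The velocity and its spatial derivatives are then Lipschitz in $t$.
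\end{defn}

We use the following standard facts about suitable weak solutions; see
\cite{CKN,Lin,ESS2,LeR}.
\begin{itemize}
\item[(F1)] For each $t_0\in(0,T)$ there is $R$ such that $u$ is a regular
solution on $E_R\times[t_0,T]$, and $u,\nabla u\to0$ as $|x|\to\infty$,
uniformly in $t\in[t_0,T]$. For a Leray--Hopf solution with datum in
$\bigcap_sH^s$ one may take $t_0=0$.
\item[(F2)] For almost every $t$, the field $u(t)$ is real analytic.
\item[(F3)] A sequence bounded in $L^\infty L^2\cap L^2H^1$ has a subsequence
converging to a suitable weak solution, in $L^3_{\rm loc}(\R^3\times[0,T])$
and weakly in $L^2$ at every time. The pressures converge in
$L^{3/2}_{\rm loc}(\R^3\times[0,T])$.
\end{itemize}
We also use interpolation, in the following form.
\begin{itemize}
\item[(I)] Let $f$ be regular. If $f=O(|x|^{-m})$, then every spatial
derivative is $O(|x|^{1-m})$. If the $L^1$ or $L^2$ norm of $f$ on
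$B_1(x_0)\times[t_0,T]$ is at most $\delta\le1$, then every spatial derivative
has $L^2$ norm at most $C\delta^{1/3}$ there, and is pointwise at most
$C\delta^{1/10}$ if it is Lipschitz in $t$.
\end{itemize}

For two solutions $u,v$ we always set $w=u-v$, $\pi=p_u-p_v$ and
$\zeta=\curl w$. Where both solutions are regular, there is $M\ge1$ such that
\begin{gather}
|\partial_tw-\Delta w+\nabla\pi|\le M(|w|+|\nabla w|),\label{e:w}\\
\Delta\pi=\dv F,\qquad F=-w\cdot\nabla(u+v),\qquad |F|\le M|w|,\label{e:pi}\\
|\partial_t\zeta-\Delta\zeta|\le M(|\nabla\zeta|+|\nabla w|+|w|).\label{e:zeta}
\end{gather}

\begin{thm}[Generic backward uniqueness]\label{t:main}
There is a set $\mathcal G\subset L^2_\sigma$, such that
$\mathcal G\cap H^s_\sigma$ is a dense $G_\delta$ subset of $H^s_\sigma$ for
every $s\ge0$, with the following property. Let $T>0$, let $u$ be a suitable
Leray--Hopf solution on $[0,T]$ with datum in $\mathcal G$, and let $v$ be any
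suitable weak solution on $[0,T]$. If $u(T)=v(T)$, then $u=v$ on $[0,T]$.
\end{thm}

Thus, for generic data, a solution that blows up is determined by its profile
at the blow-up time, and two solutions that have separated never meet again.
The next theorem needs no genericity.

\begin{thm}[Backward uniqueness in an exterior domain]\label{t:ext}
Let $u,v$ be regular solutions on $E_R\times[t_0,T]$ with $u(T)=v(T)$ on
$E_R$. Suppose that
\begin{equation}\label{e:tail}
\liminf_{r\to\infty}\ r^m\int_{t_0}^T\!\!\int_{A_r}|\pi|\,dx\,dt=0
\qquad\text{for every }m.
\end{equation}
Then $u=v$ on $E_R\times[t_0,T]$.
\end{thm}

\begin{rem}\label{r:sharp}
No single value of $m$ suffices in \eqref{e:tail}. Take $v=0$ and Serrin's
potential flow \cite{Se}
\[
u=\alpha(t)\nabla h,\qquad p=-\alpha'h-\tfrac12|u|^2,
\]
where $\alpha(T)=0$ and $h$ is harmonic and homogeneous of large negative
degree. By Lemma \ref{l:pressure}, \eqref{e:tail} holds if $\pi\to0$ at
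infinity and $w$ decays faster than every power. In particular, two backward
self-similar or discretely self-similar solutions, regular away from the
singular point and with pressures tending to zero at infinity, coincide if
their profiles agree to infinite order at infinity.
\end{rem}

\section{Far field of the difference of two solutions with the same final
velocity}

The only result of Section 4 used here is Lemma \ref{l:holder}, whose proof is
independent of this section. We begin with two elementary expansions.

\begin{lem}\label{l:multipole}
Let $m\ge4$. Let $w:[t_1,T]\to L^2_\sigma$ be weakly continuous and regular on
some $E_R\times[t_1,T]$, with $\curl w=O(|x|^{-m-2})$. Then, uniformly in $t$,
\begin{equation}\label{e:multipole}
w=\sum_{l=3}^{m-1}H_l(x,t)+O(|x|^{-m}),
\end{equation}
where $H_l(\cdot,t)$ is homogeneous of degree $-l$, divergence-free and
curl-free on $\R^3\setminus\{0\}$, and depends continuously on $t$.
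\end{lem}

\begin{proof}
The vorticity is the sum of a compactly supported distribution, bounded in
$H^{-1}$, and a function that is $O(\langle x\rangle^{-m-2})$. Taylor expansion
of the Biot--Savart kernel gives \eqref{e:multipole} with the sum starting at
$l=2$. The coefficients are moments of the vorticity, which are continuous in
$t$. Since $\dv w=0$ and $\curl w=O(|x|^{-m-2})$, rescaling shows successively
that each $H_l$ is divergence-free and curl-free. Finally
$H_2=b\times x/|x|^3$, which is curl-free only if $b=0$.
\end{proof}

\begin{lem}\label{l:pressure}
Let $u,v$ be regular solutions on $E_R\times[t_1,T]$, with $\pi(x,t)\to0$ as
$|x|\to\infty$ for almost every $t$. If $w=O(|x|^{-m})$ with $m\ge6$, then
$\pi=O(|x|^{4-m})$, uniformly for almost every $t$.
\end{lem}

\begin{proof}
By \eqref{e:pi} and (I), $\Delta\pi=O(|x|^{1-m})$. Cutting off near
$\partial E_R$ and expanding the Newtonian potential, we get
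$\pi=\sum_{l=1}^{m-5}\pi_l+O(|x|^{4-m})$. Here $\pi_l$ is harmonic and
homogeneous of degree $-l$, with coefficients bounded in $t$. By \eqref{e:w},
$\int_J\nabla\pi\,dt=O(|x|^{1-m})$ for every subinterval $J$. Hence
$\int_J\pi_l\,dt=0$ for all $J$, and $\pi_l=0$ for almost every $t$.
\end{proof}

The rest of this section proves the following.

\begin{prop}\label{p:dense}
Let $I\subset(0,\infty)$ be a compact interval. There is
$c=c(I)\in(0,\frac12\min I)$ such that, for every $m_0$ and $s$, the data
$u_0$ with the following property are dense in $H^s_\sigma$. If $T\in I$, $u$
is a suitable Leray--Hopf solution on $[0,T]$ with datum $u_0$, and $v$ is a
suitable weak solution on $[0,T]$ with $v(T)=u(T)$, then $w=O(|x|^{-m_0})$
uniformly on $[T-c,T]$.
\end{prop}

We first describe how a strain affects the interaction of two waves. For $k>0$
and $O\in SO(3)$ put
\begin{gather*}
k_1=kO(1,0,0),\qquad k_2=kO\big(\tfrac12,\tfrac{\sqrt3}2,0\big),
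\qquad k_3=k_1+k_2,\\
W_1=O(0,1,0)\,e^{ik_1\cdot x},\qquad W_2=O(0,0,1)\,e^{ik_2\cdot x}.
\end{gather*}
Then $|k_3|^2=3k^2$, and every nonzero point of the lattice
$\Lambda=\mathbb Zk_1+\mathbb Zk_2$ has length at least $k$. Let $\mathbb P$
be the Leray projection and
\[
\cB(f,h)=-\mathbb P\dv(f\otimes h+h\otimes f).
\]
For $f$ and $h$ with spectra near $k_1$ and $k_2$, let $\cQ(f,h)$ be the
bilinear multiplier whose symbol at $(\xi,\eta)$ is that of $\cB$ divided by
$2\xi\cdot\eta$. Writing $L=\partial_t-\Delta$, we have
\begin{equation}\label{e:normal}
L\cQ(f,h)=\cQ(Lf,h)+\cQ(f,Lh)+\cB(f,h).
\end{equation}
For $g$ with spectrum near $0$, define
\[
\cC(g)=\cB\big(g,\cQ(W_1,W_2)\big)-\cQ\big(\cB(g,W_1),W_2\big)
-\cQ\big(W_1,\cB(g,W_2)\big).
\]
The symbols of $\cB$ and $\cQ$ are homogeneous of degrees $1$ and $-1$. So
$\cC(g)=e^{ik_3\cdot x}c_O(D/k)g$, where $c_O$ is a matrix symbol, smooth near
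$0$ and independent of $k$.

\begin{lem}\label{l:Gamma}
We have $c_O(0)=0$, so that $c_O(D/k)(b+Sx)=k^{-1}\Gamma_O(S)$ is a constant
vector depending linearly on the matrix $S$. There is a finite set
$\mathcal O\subset SO(3)$ such that the only symmetric trace-free $S$ with
$\Gamma_O(S)=0$ for all $O\in\mathcal O$ is $S=0$.
\end{lem}

\begin{proof}
For constant $b$ and divergence-free $f$ we have $\cB(b,f)=-b\cdot\nabla f$.
Hence $\cC(b)=0$ by the Leibniz rule.

Let $S$ be symmetric and trace-free, and let $f=Ae^{i\xi\cdot x}$ with
$A\perp\xi$. Then $\cB(Sx,f)$ is the derivative of $f$ along the Kelvin motion
\[
\dot\xi=-S\xi,\qquad \dot A=-SA+2\xi\,(\xi\cdot SA)/|\xi|^2 .
\]
Indeed this derivative is divergence-free, and it differs from
$-Sx\cdot\nabla f-Sf$ by a gradient. Take $k=1$, $O=\mathrm{Id}$ and
$S=\mathrm{diag}(1,-1,0)$, and let $W_1$, $W_2$ move in this way, with wave
vectors $\xi_1,\xi_2$ and amplitudes $A_1$ and $A_2=e_3$. The wave
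$\cQ(W_1,W_2)$ has wave vector $\xi_1+\xi_2$ and amplitude
\[
-i\,\frac{A_1\cdot\xi_2}{2\,\xi_1\cdot\xi_2}\,e_3 .
\]
Initially this amplitude is $-\frac{\sqrt3}2ie_3$, and its numerator and
denominator have logarithmic derivatives $2$ and $-2$. The Kelvin motion of
$\cQ(W_1,W_2)$ itself has the same wave vector and a constant amplitude.
Therefore $\Gamma_{\mathrm{Id}}(S)=2\sqrt3\,ie_3\neq0$.

Since $\Gamma_O(S)=O\Gamma_{\mathrm{Id}}(O^TSO)$, the common kernel of all the
$\Gamma_O$ is a proper invariant subspace of the symmetric trace-free matrices.
This representation is irreducible, so the common kernel is zero. By finite
dimensionality, finitely many $O$ suffice.
\end{proof}

Now we construct the data. Let $\theta\in(0,1)$ be an exponent for which Lemma
\ref{l:holder} holds with $M=1$ and the times $T/40<T/20<T$, for all $T\in I$.
Let $\beta$ be large, and set
\[
m=\lfloor\theta\beta/20\rfloor,\qquad j_0=10\beta/\min I .
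\]
Fix a set $\mathcal J$ of $m^2$ numbers in $[j_0,j_0+1]$. Fix also a finite set
$\mathcal S$ of unit vectors such that a divergence-free and curl-free field
$H$, homogeneous of degree $-l$ with $3\le l<m$, is zero if $\nabla H$ vanishes
on $\mathcal S$. This is possible because such fields form finite-dimensional
spaces.

For each integer $n\ge n_0$ and each
$(j,\nu,O)\in\mathcal J\times\mathcal S\times\mathcal O$, put
\[
k=\sqrt n,\qquad \rho=e^{n/j},\qquad a(t)=\rho^{-\beta}e^{-k^2t},
\]
and choose a point $x_*$ with $|x_*-\rho\nu|\le\rho^{1/2}$. Only boundedly many
indices have $\rho$ in any interval $[r,2r]$. So for large $n_0$ we can make
the balls $B(x_*,2\rho^{1/4})$ pairwise disjoint. Let
\[
U_i(x,t)=a(t)W_i(x-x_*),\qquad U=U_1+U_2+\overline{U_1}+\overline{U_2}.
\]
Cutting off a vector potential, we obtain a divergence-free field supported in
$B(x_*,2\rho^{1/4})$ and equal to $U(\cdot,0)$ on $B(x_*,\rho^{1/4})$. Let
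$u_0$ be the sum of all these fields and of an arbitrary divergence-free
$u^\flat\in C_c^\infty$, with $n_0$ so large that all the supports are
disjoint. Every derivative of $u_0$ is $O(|x|^{1-\beta})$, and
$u_0\to u^\flat$ in every $H^s$ as $n_0\to\infty$. Thus, for each $\beta$,
these data are dense in $H^s_\sigma$.

Let $T,u,v$ be as in Proposition \ref{p:dense}, and set $t_0=T/20$ and
$t_1=T/10$. By (F1), outside a large ball both vorticities satisfy
$|L\omega|\le|\omega|+|\nabla\omega|$, on $[0,T]$ for $u$ and on $[T/40,T]$ for
$v$. The maximum principle, with the barrier $Ce^{Ct}|x|^{1-\beta}$, gives
$\curl u=O(|x|^{1-\beta})$ on $[0,T]$. Apply Lemma \ref{l:holder} to $\curl v$
on the balls $B(x,|x|/2)$, and use (I). This gives
\[
\curl v=O\big(|x|^{-\theta(\beta-3)/10}\big)=O(|x|^{-m-2})
\qquad\text{on }[t_0,T].
\]
By Lemma \ref{l:multipole},
\begin{equation}\label{e:cubic}
u=O(|x|^{-3})\ \text{ on }[0,T],\qquad v=O(|x|^{-3})\ \text{ on }[t_0,T],
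\end{equation}
and $w$ has the expansion \eqref{e:multipole} on $[t_1,T]$.

If all the $H_l$ vanish, then $w=O(|x|^{-m})$ and there is nothing more to
prove. Otherwise, for those $l$ with $H_l\not\equiv0$, let $s_l\in(t_1,T]$ be
the supremum of the times at which $H_l\ne0$. Choose $j\in\mathcal J$ so that
the numbers
\[
d_l=l+j(T-s_l)
\]
are distinct; each pair of indices excludes at most one $j$. Let $d=\min d_l$.
We shall prove that $d>m-2$. \emph{Assume for a contradiction that
$d\le m-2$.}

Fix this $j$, fix $\nu$ and $O$, and let $n\to\infty$. From now on $x_*$ is the
origin of coordinates, except in the arguments of the $H_l$. Constants may
depend on everything but $n$. Define
\[
G(t)=\rho^{-d}e^{k^2(T-t)},\qquad G_*(t)=\big(\rho^{-3}G(t)\big)^{1/2}.
\]
Since $e^{k^2}=\rho^j$, we have $\rho^{-l}\le G(t)$ for $t\le s_l$. Also
$jT\ge10\beta$ and $d\le\beta/20$. At $t=t_1$ this gives
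\begin{equation}\label{e:room}
aG_*=\rho^{-\beta-\frac{d+3}2+0.35jT}\ge\rho^3,\qquad
aG\ge a^2G=\rho^{-2\beta-d+0.7jT}\ge\rho^3,\qquad e^{-k^2t_1}\le\rho^{-3}.
\end{equation}

\begin{defn}[Local domination]
Let $f(x,t)$ and $Y(t)$ depend on $n$, with $Y\ge\rho^{-N}$ for some $N$. We
write $f\prec Y$, or $f=O_\prec(Y)$, if for every $\eta>0$ there are $\eta'>0$
and $C$ such that
\[
|f(x,t)|\le C\rho^\eta\,Y(t)\qquad\text{for }|x|\le\rho^{\eta'},
\]
for all large $n$ and all $t$ under consideration. We call $f$ \emph{tame} if
$\nabla^if\prec1$ for all $i$, and $f$ is bounded by a power of $\rho$ in some
$W^{-s,\infty}(\R^3)$, uniformly in $t$. A symbol $\mu$ is \emph{admissible} if
$|\partial^\alpha\mu(\xi)|\le C_\alpha k^{C_\alpha}
\langle\xi\rangle^{C-|\alpha|}$ for all $\alpha$.
\end{defn}

Note that $k\prec1$ and $x\prec1$, and that these bounds can be multiplied.
The fields $u$, $v$, $U$ and their products are tame. By \eqref{e:cubic} we
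have $u,v\prec\rho^{-3}$. By \eqref{e:multipole}, on $[t_1,T]$,
\begin{equation}\label{e:affine}
w\prec G,\qquad w=b(t)+S(t)x+O_\prec(\rho^{-2}G),
\end{equation}
where $b=\sum_lH_l(x_*,t)$, and $S=\sum_l\nabla H_l(x_*,t)$ is symmetric and
trace-free.

\begin{lem}\label{l:rules}
\textup{(a)} If $f$ is tame, $f\prec Y$ and $\mu$ is admissible, then
$\mu(D)f$ is tame and $\mu(D)f\prec Y$.

\textup{(b)} Let $Y=Y_0e^{-\lambda t}$ with $0\le\lambda\le Ck^2$, and let $z$
and $Lz$ be tame on $[t',T]$. If $Lz\prec Y$, $z(t')\prec Y(t')$ and
$z(T)\prec Y(T)$, then $z\prec Y$. The condition at $T$ is not needed if
$|\xi|^2\ge\lambda-C$ on the spectrum of $z$.
\end{lem}

\begin{proof}
(a) Interpolating between $f\prec Y$ and $\nabla^if\prec1$ for large $i$, we
see that every derivative of $f$ is $\prec Y$. Split $f$ by a cutoff at radius
$\rho^{\eta'}$. The inner part is handled by
$\|\mu(D)h\|_\infty\le Ck^C\|h\|_{C^s}$, for a fixed $s$. Away from the origin
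the kernel of $\mu(D)$ is smooth and rapidly decreasing, with bounds that are
powers of $k$. So the outer part contributes $O(\rho^{-N})$, for every $N$, on
$|x|\le\rho^{\eta'/2}$.

(b) Let $\psi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Represent $\psi(|D|^2-\lambda)z$ by Duhamel's formula from time
$t'$, and the rest of $z$ by Duhamel's formula backward from time $T$. The
symbols
\[
e^{-\tau(|\xi|^2-\lambda)}\psi(|\xi|^2-\lambda),\qquad
e^{\tau(|\xi|^2-\lambda)}\big(1-\psi(|\xi|^2-\lambda)\big)
\]
are admissible, uniformly for $0\le\tau\le T$, so (a) applies. For the last
assertion, shift $\psi$ by a constant.
\end{proof}

We shall often \emph{iterate} in the following sense. Suppose that $z\prec ZY$
implies $z\prec\max(1,\rho^{-3}Z)Y$ whenever $Z\ge1$ is a power of $\rho$. Then
finitely many steps lead from $z\prec1$ to $z\prec Y$.

Fix $N$ with $\rho^{-N}\le\rho^{-3-m}a(T)^2$. Fix $\varphi\in C_c^\infty(B_1)$
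with $\varphi=1$ on $B_{1/2}$. Below, $\cB$ and $\cQ$ only produce frequencies
close to a nonzero point of $\Lambda$. We cut off their symbols at unit
distance from that point, which makes them admissible.

\begin{lem}\label{l:modes}
There are a finite set $\Lambda'\subset\Lambda$ of cardinality independent of
$n$, containing $0,\pm k_1,\pm k_2,k_3$, and a number $\delta=Ck^{-2}$, such
that the fields $u^q=\varphi((D-q)/\delta)u$, $q\in\Lambda'$, satisfy
\begin{equation}\label{e:modes}
Lu^q=\frac12\sum_{q'+q''=q}\cB(u^{q'},u^{q''})+O_\prec(\rho^{-N})
\qquad(q\ne0)
\end{equation}
on $[0,T]$. The fields $v^q$ satisfy the same system on $[t_1,T]$.
\end{lem}

\begin{proof}
Let $\Lambda_i=\{n_1k_1+n_2k_2:|n_1|+|n_2|\le2^i\}$ and $\delta_i=4^ik^{-2}$,
and put
\[
P_i=\sum_{q\in\Lambda_i}\varphi((D-q)/\delta_i),\qquad R_i=1-P_i.
\]
Then $R_{i+1}(P_iu\otimes P_iu)=0$, so
\begin{equation}\label{e:Ri}
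LR_{i+1}u=-R_{i+1}\mathbb P\dv\big(R_iu\otimes u+P_iu\otimes R_iu\big),
\end{equation}
and likewise for $v$. The operator $R_{i+1}\mathbb P\dv$ is admissible, and
$u,P_iu\prec\rho^{-3}$. Moreover $R_iu(0)$ is $\prec$ every negative power of
$\rho$, because $u(0)=U(0)$ on $B_{\rho^{1/4}}$ and $R_iU=0$. By Lemma
\ref{l:rules}(b) with $\lambda=0$ and induction, $R_iu\prec\rho^{-3i}$ on
$[0,T]$.

For $v$, take $Y=e^{-\lambda(t-t_0)}$, where $\lambda/k^2$ is a constant so
large that $Y(t_1)\le\rho^{-N}$. For large $i$ we have
$R_iv(T)=R_iu(T)\prec Y(T)$, and always $R_iv(t_0)\prec1=Y(t_0)$. By
\eqref{e:Ri} and Lemma \ref{l:rules}(b), $R_iv\prec ZY$ on $[t_0,T]$ implies
$R_{i+1}v\prec\max(1,\rho^{-3}Z)Y$. Hence $R_iv\prec Y$ for large $i$.

Now fix $i$ with $R_iu\prec\rho^{-N}$ on $[0,T]$ and $R_iv\prec\rho^{-N}$ on
$[t_1,T]$. Take $\Lambda'=\Lambda_{i+1}$ and $\delta=\delta_{i+1}$. Apply
$\varphi((D-q)/\delta)$ to \eqref{NS}, and replace $u\otimes u$ by
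$P_iu\otimes P_iu$. The cutoff equals $1$ on the spectrum of a product of two
pieces of $P_iu$ whose indices add up to $q$, and vanishes on the other
products. Finally, the piece of $P_iu$ with index $q'$ (zero if
$q'\notin\Lambda_i$) differs from $u^{q'}$ by $O_\prec(\rho^{-N})$. The same
argument applies to $v$.
\end{proof}

Call $\pm k_1,\pm k_2$ \emph{primary}. Let $U^q$ be the component of $U$ with
frequency $q$, so that $U^q=0$ unless $q$ is primary. Put $V=\cQ(U_1,U_2)$,
$w^q=u^q-v^q$ and $g=w^0$. Note that $|\xi|^2=|q|^2+O(1)$ on the spectrum of
$u^q$ and of $w^q$.

\begin{lem}\label{l:est}
On $[t_1,T]$ we have $u^q-U^q\prec\rho^{-3}a$ for $q\ne0$, and
$u^{k_3}-V\prec\rho^{-3}a^2$. Moreover,
\begin{align}
Lw^{k_i}&=\cB(g,U_i)+O_\prec(\rho^{-3}aG)\qquad(i=1,2),\label{e:w1}\\
Lw^{k_3}&=\cB(g,V)+\cB(w^{k_1},U_2)+\cB(U_1,w^{k_2})
+O_\prec(\rho^{-3}a^2G).\label{e:w3}
\end{align}
\end{lem}

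\begin{proof}
We first work with $u$ on $[0,T]$. Each term of \eqref{e:modes} contains a
factor with nonzero index, and the other factor is $\prec\rho^{-3}$. So if
$u^q\prec Za$ for all $q\ne0$, the forward form of Lemma \ref{l:rules}(b) gives
$u^q-U^q\prec\rho^{-3}Za$. Iterating, we get $u^q-U^q\prec\rho^{-3}a$. It
follows that
\[
Lu^{k_3}=\cB(u^0,u^{k_3})+\cB(U_1,U_2)+O_\prec(\rho^{-3}a^2),
\]
and another iteration gives $u^{k_3}\prec a^2$. By \eqref{e:normal},
$LV=\cB(U_1,U_2)$. Hence $u^{k_3}-V+e^{t\Delta}V(0)\prec\rho^{-3}a^2$. For
$t\ge t_1$ we have $e^{t\Delta}V(0)\prec a^2e^{-k^2t}\le\rho^{-3}a^2$, by
\eqref{e:room}. This proves the assertions about $u$.

On $[t_1,T]$ we have $w^q(T)=0$ and, for $q\neq0$,
\begin{equation}\label{e:wq}
Lw^q=\sum_{q'+q''=q}\Big(\cB(w^{q'},u^{q''})
-\tfrac12\cB(w^{q'},w^{q''})\Big)+O_\prec(\rho^{-N}).
\end{equation}
Also $g\prec G$ and $g\prec\rho^{-3}$, so $g\prec G_*$. Apart from
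$\cB(g,u^q)$, every term of \eqref{e:wq} is the product of some $w^{q'}$ with
$q'\ne0$ and a factor $\prec\rho^{-3}$. The functions $aG$ and $aG_*$ are
decreasing exponentials in $t$, and are at least $\rho^3$ at $t_1$. So Lemma
\ref{l:rules}(b) and iteration give
\[
w^q\prec aG,\qquad w^q\prec aG_*\qquad(q\ne0).
\]
Consequently $Lw^q=\cB(g,U^q)+O_\prec(\rho^{-3}aG)$, which contains
\eqref{e:w1}. If $q\ne0$ is not primary, the same lemma now gives
$w^q\prec\rho^{-3}aG$.

Finally take $q=k_3$ in \eqref{e:wq}. The terms fall into four groups.
\begin{itemize}
\item $\cB(g,u^{k_3})=\cB(g,V)+O_\prec(\rho^{-3}a^2G)$.
\item The terms $\cB(w^{q'},u^{q''})$ with $q',q''\ne0$ add up to
$\cB(w^{k_1},U_2)+\cB(U_1,w^{k_2})+O_\prec(\rho^{-3}a^2G)$. Indeed, $q'$ and
$q''$ are both primary only when $\{q',q''\}=\{k_1,k_2\}$.
\item The terms $\cB(w^{q'},w^{q''})$ with $q',q''\ne0$ are
$\prec(aG_*)^2=\rho^{-3}a^2G$.
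\item The remaining terms are $\cB(w^{k_3},u^0-g)$, where
$u^0-g\prec\rho^{-3}$.
\end{itemize}
Iteration with $Y=a^2G$ gives $w^{k_3}\prec a^2G$. So the last group is
$\prec\rho^{-3}a^2G$, and \eqref{e:w3} follows.
\end{proof}

\begin{lem}\label{l:laplace}
As $n\to\infty$,
$\displaystyle\int_{t_1}^Te^{-n(T-t)}\,\Gamma_O(S(t))\,dt=O(\rho^{-d-3/2})$.
\end{lem}

\begin{proof}
Let $y=w^{k_3}-\cQ(w^{k_1},U_2)-\cQ(U_1,w^{k_2})$. By \eqref{e:normal},
\eqref{e:w1} and \eqref{e:w3},
\[
Ly=a^2\cC(g)+O_\prec(\rho^{-3}a^2G).
\]
Moreover $y(T)=0$, and $y(t_1)\prec1\le\rho^{-3}(a^2G)(t_1)$. On the spectrum
of $y$ we have $|\xi|^2=3k^2+O(1)$, and
\[
e^{-3k^2(T-t)}a(t)^2G(t)=a(T)^2\rho^{-d}.
\]
Evaluate Duhamel's formula for $y(T)$ at $x=0$ and divide by $a(T)^2$. This
yields
\[
\int_{t_1}^Te^{-k^2(T-t)}\big[\mu_{T-t}(D)w(t)\big](0)\,dt\prec\rho^{-d-3},
\]
where
$\mu_\tau(\xi)=e^{-\tau(|\xi|^2+2k_3\cdot\xi)}c_O(\xi/k)\varphi(\xi/\delta)$.
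The symbols $\mu_\tau$ are uniformly admissible and compactly supported. Since
$c_O(0)=0$, they agree with $c_O(\xi/k)$ to first order at $\xi=0$. So
\eqref{e:affine} and Lemma \ref{l:Gamma} give
\[
\big[\mu_{T-t}(D)w(t)\big](0)=k^{-1}\Gamma_O(S(t))+O_\prec(\rho^{-2}G(t)).
\]
As $e^{-k^2(T-t)}G(t)=\rho^{-d}$, the integral in the lemma is
$\prec\rho^{-d-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dense}]
Let $l$ be the index with $d_l=d$. Any other index $l'$ contributes
$O(\rho^{-d_{l'}-1})$ to the integral in Lemma \ref{l:laplace}, and
$d_{l'}>d$. Also
\[
\nabla H_l(x_*,t)=\rho^{-l-1}\big(\nabla H_l(\nu,t)+O(\rho^{-1/2})\big),
\]
and both sides vanish for $t>s_l$. Put $h(t)=\Gamma_O(\nabla H_l(\nu,t))$. It
follows that for some $\epsilon>0$ and all large integers $n$,
\[
\Big|\int_{t_1}^{s_l}e^{nt}h(t)\,dt\Big|\le Ce^{nT}\rho^{\,l-d-\epsilon}
=Ce^{ns'},\qquad s'=s_l-\epsilon/j .
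\]
By the theorem on bounded moments \cite{Mi}, $h$ vanishes on
$(\max(s',t_1),s_l)$. We recall the proof. For $\tau$ in this interval,
expanding the outer exponential gives
\[
\Big|\int_{t_1}^{s_l}\big(1-\exp(-e^{n(t-\tau)})\big)h(t)\,dt\Big|
\le C\big(\exp(e^{n(s'-\tau)})-1\big).
\]
Letting $n\to\infty$, we obtain $\int_\tau^{s_l}h=0$.

This holds for all $\nu\in\mathcal S$ and $O\in\mathcal O$. By the choice of
these sets, $H_l$ vanishes on an interval ending at $s_l$, which contradicts
the definition of $s_l$. Hence $d>m-2$.

Now let $l\le m/2$ and $H_l\not\equiv0$. For large $\beta$,
\[
T-s_l>\frac{m/2-2}{j_0+1}\ge\frac{\theta\min I}{600}=:c .
\]
Therefore $w=O(|x|^{-m/2})$ on $[T-c,T]$. The constant $c$ does not depend on
$\beta$, and we choose $\beta$ so that $m\ge2m_0$.
\end{proof}

\section{Carleman inequalities and backward uniqueness for generic data}

All the weighted estimates for the heat operator come from one commutator
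computation, as in \cite{ESS1}.

\begin{lem}[Carleman inequality]\label{l:carleman}
Let $\sigma\ge8$. Let $z$ be a function on $\R^3\times[t',t'']$, smooth in $x$,
which together with its spatial derivatives is Lipschitz in $t$. Let $\Phi$ be
smooth near the support of $z$, with derivatives of polynomial growth and with
$\nabla^2\Phi\ge-\mathrm{Id}$ there. Suppose that $f=e^\Phi z$ and its
derivatives decay exponentially in $x$. Then
\[
\iint e^{2\Phi}\Big(\frac\sigma4|\nabla z|^2+Q|z|^2\Big)
\le\iint e^{2\Phi}|Lz|^2+B(t')-B(t''),
\]
where $B(t)=\int\big(|\nabla f|^2-(\Phi_t+|\nabla\Phi|^2)|f|^2\big)\,dx$ and
\[
Q=\Phi_{tt}-\sigma\Phi_t+4\nabla\Phi\cdot\nabla\Phi_t-2\sigma|\nabla\Phi|^2
+4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi-\sigma^2 .
\]
Moreover, at each fixed time,
\begin{equation}\label{e:elliptic}
\int e^{2\Phi}|\Delta z|^2\ge\int4\nabla^2\Phi(\nabla f,\nabla f)
+\big(4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi\big)|f|^2 .
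\end{equation}
\end{lem}

\begin{proof}
Let $\Theta=\Phi_t+|\nabla\Phi|^2$. Then $e^\Phi Lz=L_sf+L_af$, where
\[
L_s=-\Delta-\Theta,\qquad L_a=\partial_t+2\nabla\Phi\cdot\nabla+\Delta\Phi .
\]
Integration by parts gives
\begin{multline*}
2\iint L_sf\cdot L_af=B(t'')-B(t')+\iint4\nabla^2\Phi(\nabla f,\nabla f)\\
+\iint\big(\Phi_{tt}+4\nabla\Phi\cdot\nabla\Phi_t
+4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi\big)|f|^2 .
\end{multline*}
Since $\int|\nabla f|^2=\int L_sf\cdot f+\int\Theta|f|^2$, we also have
\[
\int|L_sf|^2\ge\int\sigma|\nabla f|^2-(\sigma\Theta+\sigma^2/4)|f|^2 .
\]
Add these, and use $\sigma-4\ge\sigma/2$ and
$e^{2\Phi}|\nabla z|^2\le2|\nabla f|^2+2|\nabla\Phi|^2|f|^2$. The same
integration by parts without the time derivatives gives \eqref{e:elliptic}.
\end{proof}

\begin{lem}[Local backward stability]\label{l:holder}
Let $t_0<t_1<T$, $M\ge1$ and $r\ge2$. Let $z$, of the smoothness above, satisfy
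\[
|Lz|\le M(|z|+|\nabla z|)+|h|,\qquad |z|+|\nabla z|\le C_0
\]
on $B_r(x_0)\times[t_0,T]$. Put
$\epsilon=\|z(T)\|_{L^2}+\|h\|_{L^2}+e^{-r/2}$. Then
\[
\|z\|_{L^2(B_1(x_0)\times[t_1,T])}\le C\epsilon^\theta .
\]
Here $\theta\in(0,1)$ depends only on $M$, an upper bound for $T-t_0$ and a
lower bound for $t_1-t_0$. The constant $C$ depends on these and on $C_0$.
\end{lem}

\begin{proof}
Take $\Phi=K(e^{\gamma(t-t_0)}-1)-\langle x-x_0\rangle$ with $K\ge1$. If
$\sigma=16M^2$ and $\gamma$ is a large multiple of $\sigma$, then
$Q\ge4M^2+1$. Apply Lemma \ref{l:carleman} to $\chi z$, where $\chi$ is a
cutoff supported in $B_r(x_0)$ and equal to $1$ on $B_{r-1}(x_0)$. The terms
containing $M$ are absorbed. We have $B(t_0)\le C$, while $-B(T)$ and the
contributions of $h$ and $\nabla\chi$ are at most $Ce^{C_1K}\epsilon^2$. Hence
\[
e^{2K\gamma(t_1-t_0)}\|z\|^2_{L^2(B_1(x_0)\times[t_1,T])}
\le C+Ce^{C_1K}\epsilon^2,
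\]
where $C_1$ depends only on $\gamma$ and on the upper bound for $T-t_0$. If
$\epsilon$ is small, choose $K$ so that $e^{C_1K}\epsilon^2=1$. Otherwise the
assertion is trivial.
\end{proof}

The pressure is controlled by the next estimate. Its weight is a power of
$|x|$ divided by a logarithm. The logarithm makes the constant uniform, even
when the power passes through the degree of a spherical harmonic.

\begin{lem}\label{l:hardy}
Let $R_0>0$, $\kappa\in\R$, $s=1+\log(|x|/R_0)$ and $\Phi=\kappa s-\log s$. If
$z,X,h\in C_c^\infty(E_{R_0})$ and $\Delta z=\dv X+h$, then
\[
\int e^{2\Phi}\frac{z^2}{|x|^2s}\,dx
\le C\int e^{2\Phi}s\,\big(|X|^2+|x|^2h^2\big)\,dx
\]
with an absolute constant $C$.
\end{lem}

\begin{proof}
For $y\in C_c^\infty(1,\infty)$ and $\mu\in\R$, put $f=e^{\mu s}y/s$.
Integration by parts gives
\begin{equation}\label{e:hardy}
\int\frac{e^{2\mu s}}s\,y'^2\,ds
=\int\Big(sf'^2+\frac{(\mu s-1)^2+\mu s}s\,f^2\Big)ds
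\ge\frac34\int\frac{e^{2\mu s}}{s^3}\,y^2\,ds .
\end{equation}
Let $r=|x|$, and let $Y$ run over an orthonormal basis of spherical harmonics,
with $l$ the degree of $Y$. Denote by $z_Y$, $X_Y$, $h_Y$ the coefficients of
$z$, of the radial part of $X$, and of $h$. Let $X'_Y$ be the coefficient of
the tangential part of $X$ against $\nabla_{S^2}Y/\sqrt{l(l+1)}$, with
$X_Y'=0$ if $l=0$. The equation reads
\[
(\partial_s-l)(\partial_s+l+1)z_Y=(\partial_s+1)\alpha+\alpha',
\]
where $\alpha=rX_Y$ and $\alpha'=-\sqrt{l(l+1)}\,rX'_Y+r^2h_Y$. Write
$z_Y=z_++z_-$, where
\[
(2l+1)z_+=(\partial_s+l+1)z_Y-\alpha,\qquad
(2l+1)z_-=\alpha-(\partial_s-l)z_Y .
\]
Then
\[
(\partial_s-l)z_+=\frac{(l+1)\alpha+\alpha'}{2l+1},\qquad
(\partial_s+l+1)z_-=\frac{l\alpha-\alpha'}{2l+1},
\]
and both right sides are at most $r|X_Y|+r|X'_Y|+r^2|h_Y|$ in absolute value.
Apply \eqref{e:hardy} to $e^{-ls}z_+$ with $\mu=\kappa+l+\frac12$, and to
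$e^{(l+1)s}z_-$ with $\mu=\kappa-l-\frac12$. Summing over $Y$, with Bessel's
inequality and $dx=r^3\,ds\,d\omega$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ext}]
Fix $t_0<t_1<t_2<T$. It suffices to show that $w=0$ on $E_R\times[t_2,T]$.

\smallskip
\emph{Step 1: Gaussian decay.} By \eqref{e:tail} and (I), there are
$r_i\to\infty$ such that $\pi$ and its spatial derivatives are smaller than
every power of $1/r_i$ in $L^2(\{|\,|x|-r_i|<r_i/6\}\times[t_0,T])$. By Lemma
\ref{l:holder}, \eqref{e:w} and (I), the same is true of $w$ and its spatial
derivatives on $\{|\,|x|-r_i|\le1\}\times[t_1,T]$.

Let $\sigma=16M^2$, let $\gamma$ be large in terms of $M$, and let $K$ be
large. On $[t_1,T]$ set
\[
\kappa(t)=K(e^{\gamma(t-t_1)}-1)-2,\qquad R_K=\kappa'(T)^{1/2},\qquad
s=1+\log\frac{|x|}{R_K},
\]
and $\Phi=\kappa s-\log s$. For $|x|\ge R_K$ we have
$|\kappa|+1\le\kappa'/\gamma$ and $\kappa'\le|x|^2$. Hence
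\[
\Phi_t=\kappa's\ge\gamma,\qquad\Phi_{tt}=\gamma\Phi_t,\qquad
|\nabla\Phi_t|=\frac{\kappa'}{|x|},\qquad
|\nabla^j\Phi|\le\frac{C\kappa'}{\gamma|x|^j}\quad(1\le j\le4).
\]
In particular $|\nabla\Phi|^2\le C\gamma^{-2}\Phi_t$ and
$|\nabla^2\Phi|\le1$. It follows that $Q\ge\Phi_t$ for large $\gamma$.

Let $\chi$ be a cutoff supported in $\{R_K<|x|<r_i+1\}$ and equal to $1$ on
$\{2R_K\le|x|\le r_i-1\}$. Put $\tilde w=\chi w$, $\tilde\pi=\chi\pi$,
$\tilde\zeta=\chi\zeta$, and $\|z\|^2=\iint e^{2\Phi}|z|^2$. Write $\cE$ for
any quantity bounded by $Ce^{CK}+o(1)$ as $i\to\infty$, with $C$ independent of
$K$ and $i$. All terms containing derivatives of $\chi$ are of this kind: on
the inner shell $\Phi\le CK$, and on the outer shell the weight is bounded by a
power of $r_i$. The boundary term $B(t_1)$ is also at most $\cE$, because
$e^{2\Phi}\le(R_K/|x|)^4$ at time $t_1$.

Multiply the equation for $\tilde w$ by $e^{2\Phi}\tilde w$ and integrate. As
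$w(T)=0$,
\[
\iint e^{2\Phi}\tilde w\cdot\partial_t\tilde w
\le-\|\Phi_t^{1/2}\tilde w\|^2 .
\]
We integrate the Laplacian and the pressure gradient by parts, and absorb
$|\nabla\Phi|^2+M^2$ into $\Phi_t$. This gives
\begin{equation}\label{e:energy}
\|\Phi_t^{1/2}\tilde w\|^2\le C\|\nabla\tilde w\|^2
+C\iint e^{2\Phi}|\nabla\Phi||\tilde\pi||\tilde w|+\cE .
\end{equation}
By \eqref{e:pi},
\[
\Delta\tilde\pi=\dv(\chi F+2\pi\nabla\chi)-F\cdot\nabla\chi-\pi\Delta\chi .
\]
So Lemma \ref{l:hardy}, applied at each time and multiplied by $\kappa'$, shows
that
\[
\iint e^{2\Phi}\frac{\kappa'\tilde\pi^2}{|x|^2s}
\le CM^2\|\Phi_t^{1/2}\tilde w\|^2+\cE .
\]
By the Cauchy--Schwarz inequality, the integral in \eqref{e:energy} is at most
$CM\gamma^{-1}\|\Phi_t^{1/2}\tilde w\|^2+\cE$, and can be absorbed. Next, the
identity $\int|\nabla f|^2=\int|\curl f|^2+|\dv f|^2$ for $f=e^\Phi\tilde w$
gives
\[
\|\nabla\tilde w\|^2\le C\|\tilde\zeta\|^2
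+C\gamma^{-2}\|\Phi_t^{1/2}\tilde w\|^2+\cE .
\]
Together these estimates yield
\begin{equation}\label{e:slave}
\|\tilde w\|^2+\|\nabla\tilde w\|^2\le C\|\tilde\zeta\|^2+\cE,
\end{equation}
with an absolute constant in front of $\|\tilde\zeta\|^2$. On the other hand,
Lemma \ref{l:carleman} and \eqref{e:zeta} give
\[
\frac\sigma4\|\nabla\tilde\zeta\|^2+\gamma\|\tilde\zeta\|^2
\le4M^2\big(\|\nabla\tilde\zeta\|^2+\|\nabla\tilde w\|^2
+\|\tilde w\|^2\big)+\cE .
\]
For large $\gamma$, this and \eqref{e:slave} imply $\|\tilde w\|^2\le\cE$.
Letting $i\to\infty$, we obtain
\[
\int_{t_1}^T\!\!\int_{|x|>2R_K}e^{2\Phi}|w|^2\le Ce^{CK}.
\]
On $[t_2,T]$ we have $\kappa\ge c_1K$ for some $c_1>0$. So if $\lambda$ is a
sufficiently large constant, the integral of $|w|^2$ over
$A_{\lambda R_K}\times[t_2,T]$ is at most $Ce^{-K}$. Now $R_K^2$ is a constant
multiple of $K$. By (I), there is therefore $\varepsilon>0$ such that
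\begin{equation}\label{e:gauss}
|\nabla^jw|\le C_je^{-2\varepsilon|x|^2}\qquad
\text{on }E_R\times[t_2,T],\text{ for all }j.
\end{equation}

\smallskip
\emph{Step 2: vanishing.} Suppose that $w(T')=0$ on $E_R$ for some
$T'\in(t_2,T]$. We show that $w=0$ on $E_R\times[t',T']$, where
$t'=\max(T'-1/\sigma,t_2)$ and $\sigma$ now depends only on $M$, $\varepsilon$
and $R$. Finitely many repetitions then prove the theorem.

Fix $R'>R$, and let $\chi$ be supported in $E_R$ and equal to $1$ on $E_{R'}$.
Keep the notation $\tilde w$, $\tilde\zeta$, $\|\cdot\|$, now on $[t',T']$ and
with the weight
\[
\Phi=\varepsilon e^{\sigma(t-T')}|x|^2+K(e^{\sigma(t-t')}-1)(|x|-R').
\]
By \eqref{e:gauss}, Lemma \ref{l:carleman} applies. On $E_R$ we have
$\nabla^2\Phi\ge\frac\varepsilon2\mathrm{Id}$, $\Delta^2\Phi=0$ and
$\Phi_{tt}=\sigma\Phi_t$. The radial derivatives satisfy
$\Phi_r\ge\varepsilon R/2$ and $\Phi_{rt}\ge\sigma\max(\Phi_r,K)$. Hence
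$Q\ge2\Phi_r\Phi_{rt}-\sigma^2\ge0$ for large $K$. On the support of
$\nabla\chi$ the weight is bounded above independently of $K$, and
$B(t')\le CK$.

Since $\Delta w=-\curl\zeta$, the inequality \eqref{e:elliptic} gives
\[
\|\tilde w\|^2+\|\nabla\tilde w\|^2\le C_2\|\nabla\tilde\zeta\|^2+C,
\]
where $C_2$ depends only on $\varepsilon$ and $R$. Lemma \ref{l:carleman} and
\eqref{e:zeta} give
\[
\frac\sigma4\|\nabla\tilde\zeta\|^2
\le4M^2(1+C_2)\|\nabla\tilde\zeta\|^2+CK .
\]
Choosing $\sigma=32M^2(1+C_2)$, we get $\|\tilde w\|^2\le CK$. As $K\to\infty$,
the weight grows exponentially in $K$ on $E_{R'}\times(t',T']$, so $w$ vanishes
there. Finally, $R'>R$ was arbitrary.
\end{proof}

It remains to pass from the dense sets of Proposition \ref{p:dense} to a single
residual set.

\begin{proof}[Proof of Theorem \ref{t:main}]
For an integer $b\ge2$, let $I_b=[1/b,b]$ and $c_b=c(I_b)$. Call $(T,u,v)$ a
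\emph{$b$-triple for $u_0$} if $T\in I_b$, $u$ is a suitable Leray--Hopf
solution on $[0,T]$ with datum $u_0$, and $v$ is a suitable weak solution on
$[0,T]$ with
\[
v(T)=u(T),\qquad \sup_t\|v(t)\|_2^2+\int_0^T\|\nabla v\|_2^2\le b .
\]
For an integer $m\ge1$, let $\mathcal U_{b,m}$ be the set of
$u_0\in L^2_\sigma$ such that, for every $b$-triple for $u_0$,
\begin{equation}\label{e:open}
\int_{T-c_b}^T\int_{A_r}|\pi|\,dx\,dt<r^{-m}\qquad\text{for some }r\ge m .
\end{equation}

The set $\mathcal U_{b,m}$ is open. Indeed, let $u_0^i\to u_0$ in $L^2$, and
let $(T_i,u^i,v^i)$ be $b$-triples for $u_0^i$ that violate \eqref{e:open}. We
may assume that $T_i\to T$. After parabolic rescalings by factors tending to
$1$, all these solutions are defined on $[0,T]$, and we can apply (F3). The
energy bounds pass to the limit, as does the energy inequality for $u$, since
the data converge strongly. So the limit is a $b$-triple for $u_0$. The
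pressures converge in $L^{3/2}_{\rm loc}$, so the limit also violates
\eqref{e:open}.

The set $\mathcal U_{b,m}\cap H^s_\sigma$ is dense in $H^s_\sigma$. To see
this, take a datum from Proposition \ref{p:dense} with $m_0=m+8$. By (F1), the
pressures of any $b$-triple are regular outside a ball on $[T-c_b,T]$. They
belong to $L^{5/3}$ for almost every $t$, and hence tend to zero at infinity.
Lemma \ref{l:pressure} gives $\pi=O(|x|^{-m-4})$ on $[T-c_b,T]$, so
\eqref{e:open} holds for large $r$.

Let $\mathcal G=\bigcap_{b,m}\mathcal U_{b,m}$. By Baire's theorem,
$\mathcal G\cap H^s_\sigma$ is a dense $G_\delta$ subset of $H^s_\sigma$ for
every $s\ge0$.

Now let $T,u,v$ be as in the theorem, with $u(T)=v(T)$. They form a $b$-triple
for all large $b$. Since \eqref{e:open} holds for every $m$, the condition
\eqref{e:tail} holds on $[T-c_b,T]$. By (F1) and Theorem \ref{t:ext}, $u=v$
outside a ball on this interval. By (F2) and weak continuity, $u=v$ on
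$\R^3\times[T-c_b,T]$. If $T-c_b\ge1/b$, the restrictions of $u$ and $v$ to
$[0,T-c_b]$ form a $b$-triple again, and we repeat the argument. After finitely
many steps we find that $u=v$ on $[1/b,T]$. Letting $b\to\infty$ and using weak
continuity at $t=0$ completes the proof.
\end{proof}

\end{document}
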